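# Exact Model Reduction of Nonlinear Plates without a Spectral Gap Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the partial differential equation of a clamped von Kármán plate reduces exactly and globally to finitely many degrees of freedom, for loads of any size and arbitrarily light modal damping. The reduced model is defined on a persistent $C^1$ invariant manifold, and every motion of the plate synchronizes exponentially with a model trajectory. This holds for plates of every Lipschitz shape and almost every choice of the modal damping ratios. When all modes share one damping ratio, it holds for circular plates, for plates with an ergodic billiard, and for all polygonal plates with movable edges. Earlier results were local or required large spectral gaps. We avoid such gaps by using that membrane stresses shift the frequency of an individual mode but not its decay rate.

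## 1 Introduction

A plate has infinitely many degrees of freedom, yet its large-amplitude motions are computed from finitely many. Membrane stresses couple the discarded modes to the retained ones, so a modal projection is generally not exact. We ask whether some other finite-dimensional model is.

Haller and Ponsioen [1] made this question precise through two requirements:

**(R1)** The model is the restriction of the full system to a lower-dimensional, forward-invariant manifold that is attracting and survives small perturbations.

**(R2)** Full trajectories converge to individual model trajectories, at a rate faster than the rates within the manifold.

Their slow-fast decomposition meets both requirements in finite-dimensional systems whose stiff modes are singled out by a small parameter. They also proposed an extension to continuum vibrations. Jain et al. [2] treated a von Kármán beam after discretization. For partial differential equations, Kogelbauer and Haller [3] and Buza and Haller [4] constructed spectral submanifolds. These are local objects, confined to a neighborhood of an equilibrium or a periodic response.

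A global manifold satisfying (R1)-(R2) is known as an inertial manifold [5, 6]. Its standard construction needs a gap between consecutive decay rates that is large relative to the nonlinearity. Plates are a borderline case. Their natural frequencies have bounded mean spacing, while a membrane stress shifts even the highest frequencies by an amount proportional to that stress. At large amplitudes, the shift exceeds the mean spacing.

Chueshov and Lasiecka [7] obtained inertial manifolds for von Kármán plates under a gap condition, which they verified for rectangles. We know of no such result for general shapes at large amplitudes. The main substitute for a gap is the spatial averaging principle of Mallet-Paret and Sell [8]. It requires the linearized nonlinearity to act as a scalar on a band of modes, and has been checked by number theory on boxes and a few similar domains.

Here we require neither a large gap nor a scalar action. Elastic forces may act on each mode with a different, large coefficient, because this only changes the frequency of that mode. What must be small is the coupling between *distinct* modes with nearly equal decay rates, and only on average over the spectrum. Theorem 1 shows that this condition yields (R1)-(R2) globally. Theorem 2 verifies the condition for every shape and almost every modal damping. Theorem 3 verifies it for a constant damping ratio on broad classes of shapes.

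We use several known tools. The mode-by-mode truncation is due to Kostianko [9]. Removing a rapidly oscillating term by a change of variables has a precedent for the Ginzburg–Landau equation [10]. Cone inequalities and weighted $L^2$ spaces are standard in this subject [6, 8, 11]. Theorem 3 adapts ideas from quantum ergodicity for the Laplacian [12–16] to clamped plate modes.

## 2 Set-up

### 2.1 General form of the mechanical system

Let $\Omega\subset\mathbb R^2$ be the planform of the plate, with points $r$. The non-dimensional deflection $q(r,t)$ satisfies

$$\ddot q+2\Gamma\dot q+\Delta^2q+N(q)=f(t),\qquad N(q)=-\operatorname{div}\big(\sigma(q)\nabla q\big),\tag{1}$$

with $q$ and its normal derivative vanishing on $\partial\Omega$. The membrane stress is

$$\sigma(q)=\tfrac12T(\nabla q\otimes\nabla q),\qquad TS=\mathcal C(S+\operatorname{sym}\nabla w).$$

Here $\mathcal C$ is a constant, isotropic, positive definite elasticity tensor. The in-plane displacement $w$ minimizes $\int_\Omega\mathcal C(S+\operatorname{sym}\nabla w):(S+\operatorname{sym}\nabla w)$ over $H^1$ (*movable edges*) or over $H^1_0$ (*immovable edges*).

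In both cases $T$ is bounded, symmetric and nonnegative on $L^2$, and $T(\operatorname{sym}\nabla w)=0$ for $w\in H^1_0$. For movable edges, variation with respect to linear $w$ also gives $\int_\Omega TS=0$.

### 2.2 Slow and fast variables

Let $e_n$ be real orthonormal modes, with $\Delta^2e_n=\omega_n^2e_n$ and $\omega_1\le\omega_2\le\dots$. By Weyl's law $\omega_n\asymp n$, meaning that the ratio is bounded above and below. The damping is modal:

$$\Gamma e_n=\gamma_ne_n,\qquad\gamma_n=\zeta_n\omega_n .$$

We set $\Lambda e_n=\omega_ne_n$ and let $H_\alpha$ be the space with norm $\|q\|_\alpha^2=\sum\omega_n^{2\alpha}|q_n|^2$. The energy space for $(q,\dot q)$ is $H_1\times H_0=H^2_0\times L^2$.

Given a decay rate $\theta$, we call the $s$ modes with $\gamma_n<\theta$ *slow* and the others *fast*. With $P$ the projection onto the slow modes, we write $x=Pq$ and $y=q-x$.

### 2.3 Assumptions and an illustrating example

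A stress field $\sigma$ couples the modes through the symmetric matrix

$$B_{jk}(\sigma)=\frac1{\sqrt{\omega_j\omega_k}}\int_\Omega\sigma\nabla e_j\cdot\nabla e_k\,dr .$$

**(A1) Shape and load:** $\Omega$ is a bounded, connected Lipschitz domain, and $f:\mathbb R\to L^2(\Omega)$ is bounded and continuous.

**(A2) Underdamped modes:** $0<\zeta_-\le\zeta_n\le\zeta_+<1$ for all $n$.

**(A3) No resonant coupling on average:** There is a sequence $E\to\infty$ along which

$$m_E(\sigma,K):=\frac1E\sum_{\substack{j\ne k,\ \ \gamma_j,\gamma_k\le E\\|\gamma_j-\gamma_k|\le K}}B_{jk}(\sigma)^2\longrightarrow0\tag{2}$$

for every $K>0$ and every $\sigma$ in the range of $T$.

The sum of $B_{jk}^2$ over all pairs with $\gamma_j,\gamma_k\le E$ is $O(E)$; see (8). Thus (A3) asks that pairs with nearly equal decay rates contribute only $o(E)$. It involves neither the load nor the diagonal entries $B_{nn}$.

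**Example 1.** [*A single mode under stress*] If only $\beta=B_{nn}(\sigma)$ is retained, the $n$th mode obeys

$$\ddot q_n+2\gamma_n\dot q_n+(\omega_n^2+\omega_n\beta)q_n=0 .$$

For constant $\beta$ and large $n$, the eigenvalues are $-\gamma_n\pm i(\omega_n^2-\gamma_n^2+\omega_n\beta)^{1/2}$. The stress moves them by an amount of order $\beta$, which a gap condition would have to dominate. The shift, however, is purely imaginary. Our proof exploits this when $\beta$ depends on the motion itself.

## 3 Main result: Global existence of an exact reduced-order model

**Theorem 1.** *Under (A1)-(A3), there are a constant $d>0$ and arbitrarily large $\theta$ for which the following hold, with $\theta_\pm=\theta\pm d/2$.*

**(i)** *System (1) has a $2s$-dimensional, forward-invariant manifold*

$$\mathcal M(t)=\{\,y=G(x,\dot x,t),\ \ \dot y=H(x,\dot x,t),\ \ (x,\dot x)\in\mathcal D(t)\,\},$$

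*with $\mathcal D(t)\subset\mathbb R^{2s}$ open and bounded. The map $(G,H)$, with values in the energy space, is continuous in $t$, and is $C^1$ and uniformly Lipschitz in $(x,\dot x)$. The manifold contains every solution whose energy is bounded on $\mathbb R$. If $f$ is constant or periodic, so is $\mathcal M(t)$.*

**(ii)** *The motions on $\mathcal M(t)$ are exactly the solutions of the reduced-order model*

$$\ddot x+2\Gamma\dot x+\Lambda^2x+PN\big(x+G(x,\dot x,t)\big)=Pf(t).\tag{3}$$

**(iii)** *For every finite-energy solution $q$ on $[t_0,\infty)$, there are $t_1\ge t_0$ and a solution $q_R$ on $\mathcal M(t)$ such that*

$$\|q(t)-q_R(t)\|_1+\|\dot q(t)-\dot q_R(t)\|_0\le Ce^{-\theta_+(t-t_1)},\qquad t\ge t_1 .$$

*The constants $C$ and $t_1-t_0$ depend on $q$ only through a bound on its initial energy.*

**(iv)** *The energy-space distance between two solutions on $\mathcal M(t)$ shrinks over a time $\tau$ by at most a factor $Ce^{\theta_-\tau}$.*

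**(v)** *Let $F_1(q,\dot q,t)\in H_{-3/8}$ be bounded and continuous, with a bounded, uniformly Hölder derivative in $(q,\dot q)$. If $\epsilon F_1$ is added to $f$ and $\epsilon$ is small, then the manifold persists with the same slow modes and rates, and moves by $O(\epsilon)$.*

*Proof.* See Section 6. ∎

**Remark 1.** Statements (i), (iii) and (v) give (R1), and (iii)-(iv) give (R2). By (i), every periodic, quasiperiodic or chaotic steady response of the plate is a solution of (3).

**Remark 2.** The number $s$ depends on the shape, the damping and $\sup_t\|f(t)\|_0$, but not otherwise on the load history. We have no explicit bound for it.

## 4 Plates that admit an exact reduction

### 4.1 Plates of arbitrary shape

**Theorem 2.** *Let $\Omega$ be any domain as in (A1), with movable or immovable edges, and let $\zeta_n^0$ be any damping ratios satisfying (A2). Then (A3) holds for*

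$$\zeta_n=\zeta_n^0+\big(\epsilon_1+\epsilon_2\{n\sqrt2\}\big)\frac n{\omega_n}\tag{4}$$

*for Lebesgue almost all small $(\epsilon_1,\epsilon_2)$, where $\{\cdot\}$ is the fractional part. It also holds almost surely if the $\zeta_n\in[\zeta_-,\zeta_+]$ are pairwise independent random variables with uniformly bounded densities.*

*Proof.* See Section 7. ∎

Thus the exceptional damping laws have measure zero in every plane parallel to one fixed plane of perturbations. This is the sense of "almost every" introduced by Hunt, Sauer and Yorke [17]. The exceptional set does not depend on the load.

Fully independent ratios are the easiest case, since they almost surely produce long gaps between decay rates. We know of no such gaps for the family (4), or for the plates considered next.

### 4.2 Plates with a constant damping ratio

The classical model of structural damping has $\zeta_n\equiv\zeta$, which Theorem 2 leaves undecided. In this case, (A3) can be read off from the billiard in $\Omega$.

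Suppose that $\partial\Omega$ consists of finitely many smooth arcs, whose endpoints we call corners. We call $\rho\in L^2(\Omega\times S^1)$ *invariant* if it is constant along almost every straight chord and its boundary values agree under specular reflection. The billiard is *ergodic* if all invariant functions are constant. Examples are the stadium and the square with a central circular hole.

**Theorem 3.** *Let $\zeta_n\equiv\zeta\in(0,1)$. Then (A3) holds in each of the following cases.*

**(a)** *The billiard in $\Omega$ is ergodic.*

**(b)** *$\Omega$ is a polygon, possibly non-convex or with holes. If the edges are immovable, we also require two sides that are neither parallel nor perpendicular.*

**(c)** *$\Omega$ is a disc, and the $e_n$ are its separated modes.*

*Proof.* See Section 8. ∎

## 5 Conclusions

A plate of any shape, with typical modal damping, has an exact finite-dimensional model at any forcing amplitude. No small parameter is needed to separate stiff modes from soft ones. A gap of fixed width between decay rates suffices, provided that it is placed where the neighboring modes are nearly uncoupled.

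Several cases remain open. We have not settled a constant damping ratio for every shape. Nor have we treated other edge supports, or Kelvin–Voigt damping, whose high modes are overdamped. An effective estimate of $s$ would require a rate of convergence in (2).

## 6 Appendix: Proof of the main result

### 6.1 Preliminary estimates

Let $\tilde H^\alpha$ denote the functions in $H^\alpha(\mathbb R^2)$ supported in $\bar\Omega$. For $0\le\alpha<1/2$, this space equals $H^\alpha(\Omega)$. For such $\alpha$ we use two known regularity results on Lipschitz domains:

- $\Delta^2:\tilde H^{2+\alpha}\to H^{\alpha-2}(\Omega)$ is an isomorphism [18].
- $T$ is bounded on $H^\alpha(\Omega)$, by the regularity theory of the Lamé system [19, 20].

Interpolation gives $H_\alpha=\tilde H^{2\alpha}$ for $0\le\alpha\le1$. The first result extends this to $\alpha=17/16$.

In two dimensions, $H^\alpha\cdot H^{\alpha'}\subset H^{\alpha+\alpha'-1}$ for $0<\alpha,\alpha'<1$. If $\nabla q\in H^{7/8}$, we therefore obtain $\nabla q\otimes\nabla q\in H^{3/4}$, then $\sigma(q)\in H^{3/8}$, and then $\sigma(q)\nabla q\in H^{1/4}$. Hence

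$$N:H_{15/16}\to H_{-3/8}\quad\text{is a bounded cubic map.}\tag{5}$$

For $q,z,v\in H_1$, we have $\operatorname{sym}(\nabla q\otimes\nabla z)=\operatorname{sym}\nabla(z\nabla q)-zD^2q$, and $T$ annihilates the first term. It follows that

$$\langle N'(q)z,v\rangle=\int_\Omega\sigma(q)\nabla z\cdot\nabla v+\langle T(zD^2q),\,vD^2q\rangle .\tag{6}$$

If $v$ is a combination of modes with $\omega_n\le E$, then $\|v\|_{H^{17/8}}\le CE^{17/16}\|v\|_0$. Agmon's inequality gives $\|v\|_\infty\le CE^{1/2}\|v\|_0$ and $\|\nabla v\|_\infty\le CE\|v\|_0$. Equivalently,

$$\sum_{\omega_n\le E}e_n(r)^2\le CE,\qquad\sum_{\omega_n\le E}|\nabla e_n(r)|^2\le CE^2,\qquad r\in\Omega .\tag{7}$$

Next,

$$\sum_kB_{jk}^2=\omega_j^{-1}\|\operatorname{div}(\sigma\nabla e_j)\|_{-1/2}^2\le C\omega_j^{-1}\|\sigma\nabla e_j\|_{L^2}^2 .$$

Summing over dyadic frequency ranges with (7), we find

$$\sum_{\gamma_j\le E}\ \sum_kB_{jk}(\sigma)^2\le CE\|\sigma\|_{L^2}^2 .\tag{8}$$

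In particular, $m_E(\cdot,K)^{1/2}$ is a seminorm bounded by $C\|\cdot\|_{L^2}$. The convergence (2) therefore passes to $L^2$ limits.

### 6.2 First-order form and an absorbing set

Set

$$\nu_n=(\omega_n^2-\gamma_n^2)^{1/2}\asymp\omega_n,\qquad\lambda_n=-\gamma_n+i\nu_n,\qquad a_n=\dot q_n+(\gamma_n+i\nu_n)q_n .$$

Then $\|a\|_0$ is equivalent to the energy norm, and (1) becomes

$$\dot a_n=\lambda_na_n+f_n-N_n(q).$$

All derivatives with respect to complex variables below are real-linear.

The linear semigroup maps $H_{-3/8}$ to $H_0$ with norm $O(t^{-3/8})$. By (5), the equation is locally well posed in $H_0$. Its solutions have $\dot q\in L^2_{\rm loc}(H_{1/2})$, which justifies the following energy computation.

The force $N$ has the potential $\Pi(q)=\frac14\langle N(q),q\rangle\ge0$. For small $\kappa>0$, the function

$$L=\tfrac12\|\dot q\|_0^2+\tfrac12\|q\|_1^2+\Pi(q)+\kappa\langle\dot q+\Gamma q,q\rangle$$

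is comparable to the energy and satisfies

$$\dot L=-2\langle\Gamma\dot q,\dot q\rangle+\langle f,\dot q\rangle+\kappa\big(\|\dot q\|_0^2-\|q\|_1^2-4\Pi+\langle f,q\rangle\big)\le-cL+C_0 .$$

Solutions are therefore global. Let $L_0=4C_0/c$. On $\{L<L_0\}$, (5) gives

$$\frac d{dt}|a_n|\le-\gamma_n|a_n|+C\omega_n^{3/8}.$$

Put $R=4C/\zeta_-$, and let $\mathcal B\subset H_0$ be the space with norm $|a|_{\mathcal B}=\sup_n\omega_n^{5/8}|a_n|$. Then

$$\mathcal U=\{L<L_0,\ |a|_{\mathcal B}<R\}$$

is forward invariant and open in $\mathcal B$. After a time controlled by its initial energy, every solution stays in

$$\mathcal U'=\{L\le L_0/2,\ |a|_{\mathcal B}\le R/2\}.$$

A $\mathcal B$-neighborhood of $\mathcal U'$ of fixed radius lies in $\mathcal U$. We choose the constants so that all of this remains true under an additional force of $H_{-3/8}$-norm at most one.

### 6.3 Choice of the slow modes

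For a given $\theta$, write $g_n=|\gamma_n-\theta|$ and $J=\{n:g_n\le\theta^{1/2}\}$. Let

$$\Theta(\sigma)=\sum_{j,k}\frac{B_{jk}(\sigma)^2}{g_jg_k},$$

and let $\Theta'(\sigma)$ be the same sum without the terms $j=k\in J$.

**Lemma 1.** *There are $d,C_1>0$ and a sequence $\theta\to\infty$ along which $g_n\ge d$ for all $n$, and*

$$\Theta(TS)\le C_1\|S\|_{H^{9/8}}^2,\qquad\Theta'(TS)\le o(1)\,\|S\|_{H^{9/8}}^2$$

*uniformly in $S\in H^{9/8}(\mathbb R^2)$.*

*Proof.* Take $E$ from the sequence in (A3). There are $O(E)$ decay rates below $E$. For small $d$, the set $I_E$ of $\theta\in[E/8,E/4]$ with all $g_n\ge d$ therefore has measure at least $E/16$. We average over $I_E$, using

$$\int_{I_E}\frac{d\theta}{g_jg_k}\le C\,(1+|\gamma_j-\gamma_k|)^{-1/2}.\tag{9}$$

If both $\gamma_j$ and $\gamma_k$ exceed $E/2$, this integral is also at most $CE(\gamma_j^{-2}+\gamma_k^{-2})$. By (8) and a dyadic summation, such pairs contribute $O(E^{-1})\|\sigma\|^2_{L^2}$ to the average of $\Theta(\sigma)$. By (8) and (9), the remaining pairs contribute at most $C\|\sigma\|_{L^2}^2$.

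For $\Theta'$, we split the remaining pairs into three groups:

- Diagonal terms, for which $g_n>\theta^{1/2}$, contribute $O(E^{-1/2})\|\sigma\|_{L^2}^2$.
- Pairs with $|\gamma_j-\gamma_k|>K$ contribute at most $CK^{-1/2}\|\sigma\|_{L^2}^2$.
- All others contribute at most $Cm_E(\sigma,K)$ once $E\ge2K$.

Hence the average of $\Theta'(\sigma)$ tends to zero for each $\sigma$ in the range of $T$.

To obtain uniformity, let $\psi_l$ be the real tensor-valued Fourier modes of a square containing $\bar\Omega$ in its interior. On $\Omega$ we have $S=\sum c_l\psi_l$, with $\sum(1+|l|)^{9/4}c_l^2\le C\|S\|^2_{H^{9/8}}$. The Cauchy–Schwarz inequality gives

$$\Theta(TS)\le C\|S\|_{H^{9/8}}^2\sum_l(1+|l|)^{-9/4}\,\Theta(T\psi_l),$$

and likewise for $\Theta'$. The weights are summable over $\mathbb Z^2$. The last sum therefore has bounded average, and its analogue for $\Theta'$ has average tending to zero by dominated convergence. Chebyshev's inequality provides the required $\theta\in I_E$. ∎

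From now on, $\theta$ is a large member of this sequence. For $n\in J$ we have $\omega_n\asymp\theta$, and $J$ has $O(\theta)$ elements.

### 6.4 Stress-dependent coordinates and a modified equation

Let $R_n=2R\omega_n^{-5/8}/\nu_n\asymp\omega_n^{-13/8}$. Choose a smooth function $\phi$ with $|\phi|\le1$ and $0\le\phi'\le1$, such that $\phi$ is the identity on $[-\frac12,\frac12]$ and $\phi'$ has compact support. Define $W=W(q)$ by

$$W_n=R_n\phi(q_n/R_n).$$

Then $W=q$ on $\mathcal U$. Since $\sum\omega_n^{17/8}R_n^2<\infty$, the values of $W$ are bounded in $H_{17/16}=\tilde H^{17/8}$.

Let $W^M$ consist of the first $M$ modes of $W$, where $M$ will be fixed independently of $\theta$. As $H^{9/8}$ is an algebra,

$$\|\nabla W\otimes\nabla W\|_{H^{9/8}}\le C,\qquad\|\nabla W\otimes\nabla W-\nabla W^M\otimes\nabla W^M\|_{H^{9/8}}\le\epsilon_M,\tag{10}$$

where $\epsilon_M\to0$ as $M\to\infty$, uniformly in $q$.

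Set $\beta_n=B_{nn}(\sigma(W^M))$ for $n\in J$, and $\beta_n=0$ otherwise. Motivated by Example 1, we introduce

$$\mu_n=(\nu_n^2+\omega_n\beta_n)^{1/2},\qquad b_n=\dot q_n+(\gamma_n+i\mu_n)q_n .$$

The functions $\beta_n$ and $\mu_n$ depend only on $q_1,\dots,q_M$. Since $B_{nn}^2\le g_n^2\Theta$, Lemma 1 gives

$$|\beta_n|+|\mu_n-\nu_n|\le C_2\,g_n,\tag{11}$$

with $C_2$ independent of $M$ and $\theta$. Moreover, $\beta_n$ is a quadratic form in $W_1,\dots,W_M$, and Lemma 1 bounds its coefficients by $C_Mg_n$. The first two derivatives of $\beta_n$ and $\mu_n$ are therefore at most $C_Mg_n$.

For large $\theta$, the modes $1,\dots,M$ are slow and lie outside $J$, and $\mu_n\asymp\omega_n$. The passage from $a$ to $b$ is then a smooth triangular change of finitely many coordinates, with $q_n=\operatorname{Im}b_n/\mu_n$. The slow part $Pb$ and $(x,\dot x)$ determine each other. Direct differentiation gives

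$$\dot b_n=(-\gamma_n+i\mu_n)b_n+(\omega_n\beta_n+i\dot\mu_n)q_n+f_n-N_n(q).\tag{12}$$

Here $\dot\mu_n$ is a smooth function of $b_1,\dots,b_M$. We multiply it by a fixed, compactly supported cut-off in these variables that equals one on $\mathcal U$, and call the result $\tau_n$. Both $\tau_n$ and its derivative are at most $C_Mg_n$.

Given $\eta>0$, choose a smooth, compactly supported $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,2R]$ and $|\xi\chi'(\xi)|\le\eta$. This is possible because $\int^\infty d\xi/\xi$ diverges. Our modified equation is

$$\dot b=\lambda b+F(b,t),\tag{13}$$

$$F_n=f_n-N_n(W)+(\omega_n\beta_n+i\tau_n)W_n+i(\mu_n-\nu_n)\,\chi\big(\omega_n^{5/8}|b_n|\big)\,b_n .$$

On $\mathcal U$ we have $|b_n|\le2|a_n|$, so (13) agrees with (12) there.

For fixed $\theta$, the map $F:H_0\times\mathbb R\to H_{-3/8}$ is bounded and continuous, and $D_bF$ is bounded and uniformly Hölder in $b$. To see this, note that the derivatives of $W:H_1\to H_{15/16}$ at $q$ and $\tilde q$ differ in norm by at most

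$$\sup_n\,\omega_n^{-1/16}\min\{1,\ C\omega_n^{5/8}\|q-\tilde q\|_1\}\le C\|q-\tilde q\|_1^{1/10}.$$

The finitely many coordinates in $J$ have bounded derivatives, because $\phi'$ and $\chi$ have compact support. The claim now follows from (5). In particular, (13) is globally well posed in forward time.

### 6.5 The cone inequality

We measure variations $\delta$ of $b$, and forces $h$, by

$$[\delta]^2=\sum_n\frac{g_n|\delta_n|^2}{\omega_n},\qquad[h]_*^2=\sum_n\frac{|h_n|^2}{g_n\omega_n}.$$

Note that $[h]_*=\sup_v|\langle h,v\rangle|/[\Lambda v]$.

**Lemma 2.** *One can fix $\eta$ and $M$ so that, for all large $\theta$ in the sequence and all $b,t,\delta$,*

$$\big(D_bF(b,t)\delta\big)_n=i\kappa_n\delta_n+h_n,\qquad\kappa_n\in\mathbb R,\qquad[h]_*\le\tfrac18[\delta].$$

*Proof.* Below, $C$ is independent of $\eta$, $M$ and $\theta$, while $o(1)$ refers to $\theta\to\infty$ with $\eta$ and $M$ fixed. The first $M$ components $\delta^M$ of $\delta$ satisfy $|\delta^M|^2\le C_M[\delta]^2/\theta$.

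Let $z$ be the variation of $W$. Since $|q_n|\le CR_n$ wherever $\phi'(q_n/R_n)\ne0$,

$$|z_n|\le C|\delta_n|/\omega_n+C_M\mathbf 1_J(n)\,g_n\omega_n^{-21/8}|\delta^M| .$$

Hence $[\Lambda z]\le C[\delta]$ for large $\theta$. The derivative of $F$ has four parts.

*First,* consider $-N'(W)z$ together with the terms $\omega_n\beta_nz_n$, tested against $v$. The latter terms cancel the diagonal entries of $B(\sigma(W^M))$ with $n\in J$. By the Cauchy–Schwarz inequality, Lemma 1 and (10), what remains of the first term in (6) is at most

$$\Big(\Theta\big(\sigma(W)-\sigma(W^M)\big)^{1/2}+\Theta'\big(\sigma(W^M)\big)^{1/2}\Big)[\Lambda z][\Lambda v]\le\big(C\epsilon_M+o(1)\big)[\Lambda z][\Lambda v].$$

For the second term in (6), we use $D^2W\in H^{1/8}\subset L^{16/7}$ and $H_{7/16}\subset L^{16}$. This term is at most

$$C\|z\|_{7/16}\|v\|_{7/16}\le C\sup_n\frac{\omega_n^{-1/8}}{g_n}\,[\Lambda z][\Lambda v]\le C\theta^{-1/8}[\Lambda z][\Lambda v].$$

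*Second,* varying the coefficients $\beta_n$, $\tau_n$ and $\mu_n-\nu_n$ produces terms of size at most $C_{M,\eta}\,g_n\omega_n^{-5/8}|\delta^M|$, for $n\in J$. Since $\sum_Jg_n\omega_n^{-9/4}\le C\theta^{-3/4}$, their $[\cdot]_*$-norm is $o(1)[\delta]$.

*Third,* the terms $i\tau_nz_n$ have $[\cdot]_*$-norm at most $C_M\theta^{-1}[\Lambda z]$.

*Fourth,* the variation of $\chi b_n$ is $\chi\delta_n$ plus an error of modulus at most $\eta|\delta_n|$. We set $\kappa_n=(\mu_n-\nu_n)\chi$. By (11), the errors contribute at most $C_2\eta[\delta]$.

It remains to choose $\eta$ small, then $M$ large, and then $\theta$ large. ∎

We now fix $\theta$, and constants may depend on it. Let $s_n=\operatorname{sign}(\gamma_n-\theta)$. The terms $i\kappa_n\delta_n$ drop out when we take the real part below. Integration along a segment therefore shows that $\Psi=F$ satisfies, for $\delta=b-\tilde b$,

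$$\operatorname{Re}\sum_n\frac{s_n}{\omega_n}\big(\Psi(b,t)-\Psi(\tilde b,t)\big)_n\,\bar\delta_n\le\tfrac14[\delta]^2 .\tag{14}$$

In fact, $F$ and each of its linearizations satisfy (14) with the constant $\frac18$.

### 6.6 Solutions with prescribed exponential growth

Let $\vartheta\in[\theta_-,\theta_+]$, and let $I$ be $\mathbb R$ or $(-\infty,t_0]$. We write $\mathcal X_\vartheta(I)$ for the functions with $e^{\vartheta(t-t_0)}\delta\in L^2(I;H_0)$. For a source $k$, we let $\|k\|_\vartheta$ be the sum of the $L^2(I)$ and $L^\infty(I)$ norms of $e^{\vartheta(t-t_0)}\|k(t)\|_{-3/8}$.

**Lemma 3.** *Let $\Psi(\cdot,t):H_0\to H_{-3/8}$ be continuous in $t$ and uniformly Lipschitz, vanish at $0$, and satisfy (14). If $\|k\|_\vartheta<\infty$, then*

$$\dot\delta=\lambda\delta+\Psi(\delta,t)+k$$

*has exactly one solution in $\mathcal X_\vartheta(I)$, where on the half-line we prescribe $P\delta(t_0)=p$. This solution satisfies*

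$$\sup_{t\in I}\,e^{\vartheta(t-t_0)}|\delta(t)|_{\mathcal B}\le C\big(|p|+\|k\|_\vartheta\big),\tag{15}$$

*with $p=0$ when $I=\mathbb R$.*

*Proof.* Take $t_0=0$. For $\Psi=0$, we solve by variation of constants, integrating fast modes from $-\infty$ and slow modes from the right end of $I$. After weighting by $e^{\vartheta t}$, the kernels have modulus $e^{-|\gamma_n-\vartheta||t|}$, where $|\gamma_n-\vartheta|\ge g_n/2\ge c\,\omega_n$. By Young's inequality, the solution operator is bounded between the following weighted spaces:

$$L^2(H_{-3/8})\to L^2(H_0)\cap L^\infty(H_0),\qquad L^\infty(H_{-3/8})\to L^\infty(\mathcal B).\tag{16}$$

Now replace $\Psi$ by $\kappa\Psi$ with $0\le\kappa\le1$, and allow all sources in weighted $L^2(H_{-3/8})$. Let $\delta$ be the difference of two solutions with data $(p,k)$ and $(\tilde p,\tilde k)$. Multiply its $n$th equation by $s_ne^{2\vartheta t}\bar\delta_n/\omega_n$, take real parts, integrate and sum. The boundary terms of the fast modes have a favorable sign, so (14) yields

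$$\Big(\frac12-\frac14\Big)\int_Ie^{2\vartheta t}[\delta]^2\le C|p-\tilde p|^2+\int_Ie^{2\vartheta t}[k-\tilde k]_*[\delta].$$

The norm $[\cdot]$ is equivalent to $\|\cdot\|_0$. Solutions are thus unique and depend on the data in a Lipschitz way, uniformly in $\kappa$.

Suppose that the problem is solvable for all data at some $\kappa$. Treating an additional term $\kappa'\Psi(\delta)$ as a source gives a contraction, provided that $\kappa'$ is below a fixed positive number. Finitely many such steps lead from $\kappa=0$ to $\kappa=1$.

Finally, applying the two bounds in (16) in turn to the total source $\Psi(\delta)+k$ gives (15). ∎

### 6.7 Existence and smoothness of the manifold

Apply Lemma 3 on $(-\infty,t_0]$, with $\Psi=F(\cdot,t)-F(0,t)$ and $k=F(0,t)$. For each $p$, we obtain a unique backward solution $b(t;p)$ of (13) with $Pb(t_0)=p$. It does not depend on $\vartheta$, because $\mathcal X_{\theta_-}\subset\mathcal X_\vartheta$ on a half-line. Let $\Phi(p,t_0)$ be the fast part of $b(t_0;p)$.

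The graph of $\Phi(\cdot,t_0)$ consists of the values at $t_0$ of all solutions in $\mathcal X_\vartheta((-\infty,t_0])$. This family of graphs is therefore invariant under (13) and contains all bounded complete solutions. By uniqueness, it inherits any period of $f$.

The difference $\delta=b(\cdot\,;\tilde p)-b(\cdot\,;p)$ solves a problem of the type in Lemma 3 with $k=0$. Hence

$$|\delta(t)|_{\mathcal B}\le Ce^{\theta_-(t_0-t)}|\tilde p-p|,\qquad t\le t_0 .\tag{17}$$

Thus $\Phi$ is uniformly Lipschitz in $p$, with values in $\mathcal B$. Together with invariance, this makes $\Phi$ continuous in $t$, with values in $H_0$.

Let $\delta_{\rm lin}$ solve the equation linearized along $b(\cdot\,;p)$, with slow data $\tilde p-p$. Then $\delta-\delta_{\rm lin}$ solves the same linear equation with zero slow data and a source of norm at most $C\|\delta(t)\|_0^{1+c}$, for any small $c>0$. Choose $c$ with $(1+c)\theta_-<\theta_+$. Using (17), and then (15) with $\vartheta=\theta_+$, we get

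$$|\delta(t_0)-\delta_{\rm lin}(t_0)|_{\mathcal B}\le C|\tilde p-p|^{1+c}.$$

This uniform Taylor estimate shows that $\Phi$ is $C^1$.

We define $\mathcal M(t)$ as the part of the graph lying in $\mathcal U$, expressed in the original variables. Its base $\mathcal D(t)$ is open and bounded. The set $\mathcal U$ is forward invariant under (1), and the two equations agree there. Hence $\mathcal M(t)$ is forward invariant under (1).

Complete solutions of bounded energy lie in $\mathcal U$ at all times, and so belong to $\mathcal M(t)$. The change of variables is bi-Lipschitz on bounded sets. This proves (i) and (ii), and (17) proves (iv).

### 6.8 Convergence to the reduced trajectories and persistence

Let $\bar b$ be a solution of the plate equation that lies in $\mathcal U'$ for $t\ge t_0$. Let $\psi$ be smooth, with $\psi=0$ for $t\le t_0$ and $\psi=1$ for $t\ge t_0+1$. We seek a solution of (13) on $\mathbb R$ of the form $\psi\bar b+\delta$. This is the problem of Lemma 3 with

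$$\Psi(\delta,t)=F(\psi\bar b+\delta,t)-F(\psi\bar b,t),\qquad k=F(\psi\bar b,t)-\psi F(\bar b,t)-\dot\psi\,\bar b .$$

The source is uniformly bounded and vanishes for $t\ge t_0+1$. Hence $|\delta(t)|_{\mathcal B}\le Ce^{-\theta_+(t-t_0)}$.

The solution $\psi\bar b+\delta$ lies on the graph of $\Phi$, because it equals $\delta\in\mathcal X_{\theta_+}$ for $t\le t_0$. After a uniformly bounded time it is so close to $\bar b\in\mathcal U'$ that it lies in $\mathcal U$. From then on it solves (1) and lies on $\mathcal M(t)$. This proves (iii).

For (v), express $\epsilon F_1$ in the variables $b$, multiply it by a smooth cut-off in $\|b\|_0$ that equals one on $\mathcal U$, and add it to $F$. For small $\epsilon$, inequality (14) still holds, and $\mathcal U$ and $\mathcal U'$ keep their properties. The construction therefore applies unchanged.

The perturbed and unperturbed backward solutions with the same $p$ differ by a solution of the problem in Lemma 3, with zero slow data and $\|k\|_\vartheta=O(\epsilon)$. By (15), $\Phi$ moves by $O(\epsilon)$. ∎

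## 7 Appendix: Proof of Theorem 2

In (4), let $(\epsilon_1,\epsilon_2)$ be uniformly distributed in a square small enough for (A2) to hold with slightly wider bounds. We claim that in both settings, for every $K$,

$$\pi_n:=\sup_{j\ne k,\ \ j,k\ge n}\mathbb P\big(|\gamma_j-\gamma_k|\le K\big)\longrightarrow0 .$$

For pairwise independent ratios, this probability is at most $CK/\omega_j$.

For (4), the difference $\gamma_j-\gamma_k$ is an affine function of $(\epsilon_1,\epsilon_2)$ with gradient

$$\big(j-k,\ \ j\{j\sqrt2\}-k\{k\sqrt2\}\big).$$

The probability is at most $CK$ divided by the length of this gradient. If $|j-k|>l$, that length exceeds $l$. If $0<|j-k|\le l$, then $|\{j\sqrt2\}-\{k\sqrt2\}|\ge c_l>0$, so the length is at least $c_ln-l$. The claim follows.

Pairs in which one index is below $n$ contribute $O(n/E)$ to $m_E$, by (8). Using (8) again for the other pairs, we find

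$$\limsup_{E\to\infty}\ \mathbb E\,m_E(\sigma,K)\le C\pi_n\|\sigma\|_{L^2}^2\qquad\text{for every }n.$$

Thus $m_E(\sigma,K)\to0$ in mean. A diagonal subsequence converges almost surely for all integers $K$ and all $\sigma$ in a countable dense subset of $L^2$. By (8), it then converges for all $\sigma$. ∎

## 8 Appendix: Proof of Theorem 3

Since $\gamma_n=\zeta\omega_n$, we may write $\omega_n$ in place of $\gamma_n$ in (2). We denote directions by $u=(\cos\varphi,\sin\varphi)$.

### 8.1 Resonant coupling defines an invariant function

**Lemma 4.** *Let $\sigma\in C_c^\infty(\Omega)$ be a symmetric tensor field, and let $m$ be a limit point of $m_E(\sigma,K)$ as $E\to\infty$. Then there is an invariant $\rho\in L^2(\Omega\times S^1)$ with*

$$\int\rho=0,\qquad m=\int\rho(r,u)\,\sigma(r)u\cdot u\;dr\,d\varphi .$$

*Proof.* Consider polynomial symbols $p(r,\xi)=\sum p_\alpha(r)\xi^\alpha$, whose coefficients are smooth on $\bar\Omega$ and vanish near the corners. With $h_j=\omega_j^{-1/2}$ and $D=-i\nabla$, put

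$$p_j=\sum_\alpha(h_jD)^\alpha(p_\alpha e_j).$$

*Step 1: an upper bound.* Let $v$ be a combination of modes with $\omega_n\le E$. All powers $\Delta^{2l}v$ satisfy the clamped conditions. Away from the corners, elliptic regularity and interpolation therefore give

$$\|\partial^\alpha v\|_{L^2}\le CE^{|\alpha|/2}\|v\|_0,\qquad\|\partial^\alpha v\|_{L^\infty}\le CE^{(|\alpha|+1)/2}\|v\|_0 .$$

On the support of $p$, it follows that

$$\|(h_jD)^\alpha e_j\|_{L^2}\le C,\qquad\sum_{\omega_j\le E}|(h_jD)^\alpha e_j(r)|^2\le CE .\tag{18}$$

Errors of size $O(h_j)$ in $L^2$ will be negligible, because $\sum_{\omega_j\le E}h_j^2=O(\log E)$. We claim that

$$\limsup_{E\to\infty}\frac1E\sum_{\omega_j\le E}\|p_j\|_0^2\le C\int_{\Omega\times S^1}|p(r,u)|^2,\tag{19}$$

with $C$ independent of $p$.

Suppose first that the coefficients have compact support in $\Omega$. For every multi-index $\alpha'$,

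$$(h_j^4\Delta^2-1)(h_jD)^{\alpha'}(p_\alpha e_j)=O(h_j)\quad\text{in }L^2(\mathbb R^2).$$

Also, for $\xi\ne0$,

$$\Big|\xi^\alpha-\mathbf 1_{|\xi|\le2}\,(\xi/|\xi|)^\alpha\Big|\le C\,\big||\xi|^4-1\big|\,\big(1+|\xi|^{|\alpha|}\big).$$

Up to $O(h_j)$ in $L^2$, the Fourier transform of $p_j$ is therefore

$$\mathbf 1_{|\xi|\le2/h_j}\ \frac1{2\pi}\int_\Omega p(r,\xi/|\xi|)\,e^{-i\xi\cdot r}e_j(r)\,dr .$$

Bessel's inequality in $j$, followed by integration over $|\xi|^2\le4E$, proves (19) in this case.

For general $p$, split off a thin boundary strip with a smooth cut-off. Terms containing derivatives of the cut-off are $O(h_j)$. By (18), the remaining contribution of the strip is at most $C_p$ times its area. This proves (19).

*Step 2: definition of $\rho$.* Take a sequence of $E$ along which $m_E\to m$, and let $\operatorname{LIM}$ be an ultrafilter limit along it. Summing over the pairs in (2), set

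$$\ell(p)=\operatorname{LIM}\frac1E\sum_{j,k}B_{jk}(\sigma)\,\langle p_j,e_k\rangle .$$

The Cauchy–Schwarz inequality, Bessel's inequality in $k$ and (19) give $|\ell(p)|\le C\|p\|_{L^2(\Omega\times S^1)}$. Hence $\ell(p)=\int\rho\,p$ for some $\rho\in L^2$.

For $p=\sigma\xi\cdot\xi$, we have $p_j=-h_j^2\operatorname{div}(\sigma\nabla e_j)+O(h_j)$. On the pairs considered, $\omega_j/\omega_k=1+O(h_j^2)$. Therefore $\ell(p)=m$.

Next, let $p=c(r)$ equal one outside small neighborhoods of the corners. Since $j\ne k$, we have $\langle ce_j,e_k\rangle=\langle(c-1)e_j,e_k\rangle$. By (7), $|\ell(c)|\le C\|c-1\|_{L^2}$. Letting $c\to1$ gives $\int\rho=0$.

*Step 3: invariance.* Let $Q=c\,(v_1\cdot D)\cdots(v_l\cdot D)$, where $c$ vanishes near the corners and the smooth vector fields $v_1,\dots,v_l$ are tangent to $\partial\Omega$ on the support of $c$. Its principal symbol is $g=c\,(v_1\cdot\xi)\cdots(v_l\cdot\xi)$.

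Tangential differentiation preserves vanishing to second order on the boundary, so $Qe_j\in H_0^2$. Integration by parts therefore produces no boundary terms in

$$(\omega_k^2-\omega_j^2)\langle Qe_j,e_k\rangle=\langle[\Delta^2,Q]e_j,e_k\rangle .$$

Multiply by $h_j^{l+3}B_{jk}/E$ and sum over the pairs in (2). The left side tends to zero, since $|\omega_k^2-\omega_j^2|h_j^3=O(h_j)$. The commutator has principal symbol $-4i|\xi|^2\xi\cdot\nabla_rg$. Consequently,

$$\int\rho\;u\cdot\nabla_rg=0 .\tag{20}$$

For $c$ supported in the interior, the vector fields are arbitrary. Thus $\rho$ is constant along chords, and so has boundary values in transversal directions.

Near a smooth boundary point, take every vector field equal to a smooth extension $\mathbf t$ of the unit tangent. By polynomial approximation, (20) holds for $g=c(r)\,\kappa(\mathbf t\cdot u)$ with any $\kappa\in C_c^\infty(-1,1)$. With $\mathbf n$ the normal, Green's formula turns this into

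$$\int_{\partial\Omega\times S^1}\rho\,c\,\kappa(\mathbf t\cdot u)\;\mathbf n\cdot u=0 .$$

Reflection preserves $\mathbf t\cdot u$ and reverses $\mathbf n\cdot u$. As $c$ and $\kappa$ are arbitrary, the incoming and outgoing values of $\rho$ agree. ∎

### 8.2 The three cases

By (8), it suffices to show that $m=0$ for smooth, compactly supported $\sigma$. For movable edges, we may also assume $\int_\Omega\sigma=0$.

**(a)** An invariant function of mean zero vanishes, so $m=0$.

**(b)** By Lemma 5 below, $\rho$ depends only on $\varphi$. Hence

$$m=\int\rho(\varphi)\Big(\int_\Omega\sigma\Big)u\cdot u\;d\varphi ,$$

which vanishes for movable edges.

For immovable edges, only the harmonics $0$ and $\pm2$ of $\rho$ enter this integral. The harmonic $0$ vanishes by Lemma 4. Composing the reflections in two oblique sides shows that $\rho$ is invariant under a rotation by an angle that is not a multiple of $\pi$. The harmonics $\pm2$ therefore vanish as well.

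**(c)** We may take the unit disc. For almost every value of the angular momentum, the billiard map is an irrational rotation. Invariant functions are therefore rotation invariant. If $\sigma_0$ is the rotational average of $\sigma$, Lemma 4 gives $m_E(\sigma-\sigma_0,K)\to0$.

The field $\sigma_0$ couples only modes of the same angular order $l$. It does not couple a cosine mode to the sine mode with the same radial factor, because a rotation by $\pi/(2l)$ reverses the sign of that entry. It thus suffices to show that the radial frequencies of order $l$ become widely separated, uniformly in $l$.

Write $\omega=k^2$. For a normalized mode, $k^2=\|\Delta e\|_0\ge\|\nabla e\|_0^2\ge\max(l^2,1)$. The frequency equation is

$$J_l(k)I_{l+1}(k)+I_l(k)J_{l+1}(k)=0,$$

and each root gives one radial factor. Let $\psi_1=\arg(J_l+iJ_{l+1})$, taken continuous in $k$, and $\psi_2=\arg(I_l+iI_{l+1})\in(0,\pi/2)$. The roots are the points where $\psi_1+\psi_2\in\pi\mathbb Z$. The Bessel recurrences give

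$$\psi_1'=1-\frac{2l+1}{2k}\sin2\psi_1,\qquad\psi_2'=\cos2\psi_2-\frac{2l+1}{2k}\sin2\psi_2 .$$

At a root, $(\psi_1+\psi_2)'=1+\cos2\psi_2>0$. Between consecutive roots, $\psi_1+\psi_2$ therefore increases by $\pi$, and $\psi_1$ by more than $\pi/2$. Since $|\psi_1'|\le5/2$, the roots are at least $\pi/5$ apart.

Only finitely many pairs thus contribute to $m_E(\sigma_0,K)$, which consequently tends to zero. ∎

### 8.3 Invariant functions of polygonal billiards

**Lemma 5.** *In a polygon, every invariant $\rho\in L^2(\Omega\times S^1)$ is independent of $r$.*

For rational polygons, this follows from Kerckhoff, Masur and Smillie [21]. For triangles with an irrational angle, it is the recent ergodicity theorem of [22]. We include a proof for all polygons, based on the angular Fourier calculus of Guillemin and Kazhdan [23] and Forni [24], and claim no priority for it.

*Proof.* Gluing two copies of $\Omega$ along the boundary gives a closed flat surface with finitely many cone points. The function $\rho$ lifts to the unit tangent bundle of the regular part, and satisfies $X\rho=0$ there. In flat charts,

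$$X=\cos\varphi\,\partial_1+\sin\varphi\,\partial_2,\qquad Y=-\sin\varphi\,\partial_1+\cos\varphi\,\partial_2 .$$

These fields commute and preserve volume. We must show that $Y\rho=0$.

*Step 1: an identity.* Put $Z=-iY$ and $\eta_\pm=(X\pm Z)/2$. The operators $\eta_\pm$ commute, shift the angular harmonic by $\pm1$, and satisfy $\eta_+^*=-\eta_-$.

Let $v$ and $w$ be supported away from the cone points, with all their $X$ and $Y$ derivatives in $L^2$. Their harmonics then satisfy

$$\mathcal E_n(v,w):=\langle\eta_+v_n,\eta_+w_n\rangle=\langle\eta_-v_n,\eta_-w_n\rangle .$$

The $n$th harmonics of $Xv$ and $Zv$ are $\eta_+v_{n-1}\pm\eta_-v_{n+1}$, respectively. Hence

$$\langle(Xv)_n,(Zw)_n\rangle+\langle(Zv)_n,(Xw)_n\rangle=2\mathcal E_{n-1}-2\mathcal E_{n+1}.$$

Let $\Pi_n$ project onto the harmonics $n+1,n+3,\dots$. Summing over these, and using that $\mathcal E_l\to0$ as $l\to\infty$, we obtain

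$$2\mathcal E_n(v,w)=\langle\Pi_nXv,Zw\rangle+\langle Zv,\Pi_nXw\rangle .\tag{21}$$

*Step 2: smoothing on long, thin rectangles.* Fix $c>0$. For $\xi\in\mathbb R^2$, let $\Phi_\xi$ be the time-one map of $\xi_1X+\xi_2Y$. It is defined almost everywhere and preserves measure. Set

$$|\xi|_\epsilon=\max\big(\epsilon|\xi_1|/c,\ |\xi_2|/\epsilon\big),$$

a norm whose unit ball has area $4c$.

Let $\kappa(z)$ be the radius of the largest open $|\cdot|_\epsilon$-ball of vectors $\xi$ for which $\Phi_\xi z$ is defined. On that ball, the maps $\Phi_\xi$ compose like translations of the plane. In particular, $|\kappa(\Phi_\xi z)-\kappa(z)|\le|\xi|_\epsilon$.

If $\kappa(z)\le4$, then $z$ is determined by a direction at a cone point and a vector with $|\xi|_\epsilon<5$. This parametrization has unit Jacobian. Hence $\{\kappa\le4\}$ has measure at most $Cc$, uniformly in $\epsilon$.

Choose a smooth $k\ge0$ of integral one, supported in $(-\frac12,\frac12)$, and define

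$$v^\epsilon(z)=\frac1c\int(\mathbf 1_{\kappa>2}\,\rho)(\Phi_\xi z)\;k(\epsilon\xi_1/c)\,k(\xi_2/\epsilon)\,d\xi .$$

This function vanishes where $\kappa\le3/2$, and hence near the cone points. Elsewhere, derivatives fall on the kernel, so

$$\|X^jY^lv^\epsilon\|\le C_{c,j,l}\,\epsilon^{\,j-l}.\tag{22}$$

On $\{\kappa>3\}$, the invariance of $\rho$ makes $v^\epsilon$ an average of $\rho\circ\Phi_{(0,\xi_2)}$ over $|\xi_2|\le\epsilon$. Such averages converge to $\rho$ in $L^2$. On $\{\kappa\le3\}$, the norm of $v^\epsilon$ is at most that of $\rho$ on $\{\kappa\le4\}$.

Along a sequence $\epsilon\to0$, we therefore have $v^\epsilon\rightharpoonup v$, with

$$\|v-\rho\|\le2\sup_{|A|\le Cc}\|\rho\|_{L^2(A)} .\tag{23}$$

*Step 3: the limit.* By (21) and (22),

$$\|\eta_\pm v_n^\epsilon\|^2\le\|Xv^\epsilon\|\,\|Yv^\epsilon\|\le C_c .$$

Thus $\eta_\pm v_n^\epsilon\rightharpoonup\eta_\pm v_n$ in $L^2$.

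Apply (21) to $v^\epsilon$ and $v^{\epsilon'}$, and move the symmetric operator $Z$ onto the first factor in the first term. Now let $\epsilon'\to0$. Since $\|Xv^{\epsilon'}\|\to0$, we obtain

$$2\langle\eta_\pm v_n^\epsilon,\eta_\pm v_n\rangle=\langle Z\Pi_nXv^\epsilon,v\rangle .$$

By (22),

$$\|Z\Pi_nXv^\epsilon\|\le\|X^2v^\epsilon\|+\|YXv^\epsilon\|\le C_c,\qquad\|\Pi_nXv^\epsilon\|\to0 .$$

Hence $Z\Pi_nXv^\epsilon$ converges weakly to zero. Letting $\epsilon\to0$, we find $\eta_\pm v_n=0$ for every $n$, and so $Yv=0$. Finally, letting $c\to0$ in (23) gives $Y\rho=0$. ∎
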